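# A short proof of the hard edge transition for coupled Ginibre products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akemann and Strahov found three hard edge limits for the multi-level process of singular values of a product of Gaussian matrices whose last factor is coupled to the others. We give a short proof of their theorem. The correlation kernel comes from one Lagrange interpolation, and all three limits follow by dominated convergence with the same majorant. The argument also gives an $O(1/n)$ error bound that is uniform in the coupling.

## 1. Introduction

Fix $m\ge2$ and integers $\nu_1,\dots,\nu_{m-1}\ge0$, and put $\nu_0=\nu_m=0$. Let $G_r$ be a matrix of size $(n+\nu_r)\times(n+\nu_{r-1})$, let $Y_r=G_r\cdots G_1$, and let $b>0$. Suppose that $G_1,\dots,G_{m-1}$ and $G_m-bY_{m-1}^*$ are independent, with i.i.d. standard complex Gaussian entries. The squared singular values $y^r_1,\dots,y^r_n$ of the matrices $Y_r$ then have joint density proportional to

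$$
\det\big[(y^1_j)^{\nu_1+k}e^{-y^1_j}\big]\ \prod_{r=1}^{m-1}\det\big[\phi^b_{r,r+1}(y^r_i,y^{r+1}_j)\big]\ \det\Big[(y^m_j)^{k/2}I_k\big(2b\sqrt{y^m_j}\big)\Big].\tag{1}
$$

Here $1\le i,j\le n$ and $0\le k<n$. The modified Bessel functions are written $I_v$ and $K_v$, and

$$
\phi^b_{r,r+1}(x,y)=\frac1x\Big(\frac yx\Big)^{\nu_{r+1}}e^{-y/x}\quad(r\le m-2),\qquad
\phi^b_{m-1,m}(x,y)=\frac1x\,e^{-y/x-b^2x}.
$$

As in [AS], we take (1) as the definition of the *Ginibre product process with coupling*. The appendix derives it from the matrices.

**Known results.** Without coupling, the hard edge limit is due to Kuijlaars and Zhang [KZ] for one level and to Strahov [S] for all levels. The top level of the coupled model with $m=2$ was treated in [AS1, AS2], and with more general couplings in [L, ACLS].

The theorem for all $m$ and all levels is the main result of Akemann and Strahov [AS, Theorem 3.2]. Theirs is the only proof we know. It computes the Gram matrix of the process, inverts a Hankel matrix, and finds contour integrals for two biorthogonal families using the Chu–Vandermonde identity. It then sums these by a telescoping identity and takes the three limits, referring to [KZ] for the interchange of limits and integrals [AS, §§8–10].

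**What is new.** We prove the whole theorem by a shorter route, with all estimates included.

1. In a Lagrange basis the Gram matrix of the coupled process is the identity. This removes the matrix inversion and both summation identities.
2. After scaling, $n$ appears only through $\alpha=b/\sqrt n$ and one bounded factor that tends to $1$.
3. We integrate along a contour inside a vertical strip. There the gamma and Bessel factors carrying $n$ and $\alpha$ have one-line bounds, and one majorant serves all three regimes.

Section 5 adds a rate of convergence uniform in $\alpha$. It also shows that the strong coupling limit holds in law, with level $m$ an exact copy of level $m-1$.

The proof uses only the Eynard–Mehta theorem and textbook facts about Mellin transforms and gamma and Bessel functions [DLMF]. It uses no result of [AS] and no previously known hard edge limit.

**Credit for the tools.** Mellin transforms are a standard way to check biorthogonality for matrix products [KS, CKW, KK]. On a single uncoupled level, our Lagrange formula is the residue expansion of the double integral in [KZ]; Claeys and Zhang [CZ] obtain such integrals for one-level ensembles of derivative type. Forrester and Wang [FW] also bend a contour to the left to take a hard edge limit. Rates of convergence for one uncoupled level are in [FL].

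## 2. Statement

For $r<s$ let $\phi^b_{r,s}$ be the composition of the integral kernels $\phi^b_{r,r+1},\dots,\phi^b_{s-1,s}$. For $r\ge s$ put $\phi^b_{r,s}=0$. Let $\Gamma_r(u)=\prod_{j=1}^r\Gamma(u+\nu_j+1)$. For $r<m$ define

$$
P^b_r(u,x)=\frac{x^u}{\Gamma_r(u)},\qquad Q^b_r(u,y)=\Gamma_r(u)\,y^{-u-1}.
$$

We may omit the superscript from functions that do not depend on it. On level $m$ define

$$
\begin{aligned}
P^b_m(k,x)&=\frac1{\Gamma_{m-1}(k)}\sum_{j\ge0}\frac{b^{2j}x^{j+k}}{j!\,\Gamma(j+k+1)}
=\frac{(\sqrt x/b)^k\,I_k(2b\sqrt x)}{\Gamma_{m-1}(k)},\\
Q^b_m(u,y)&=\Gamma_{m-1}(u)\int_0^\infty t^{-u-2}e^{-y/t-b^2t}\,dt
=2\,\Gamma_{m-1}(u)\Big(\frac b{\sqrt y}\Big)^{u+1}K_{u+1}(2b\sqrt y).
\end{aligned}\tag{2}
$$

The series and the integral also make sense for $b=0$ and $\operatorname{Re}u>-1$. They then give $P^0_m=x^k/\Gamma_m(k)$ and $Q^0_m=\Gamma_m(u)y^{-u-1}$.

Put $c=\nu_1+3$. We use two contours, both oriented upwards:

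- $L$ is the line $\operatorname{Re}u=-\frac12$;
- $\mathcal C$ is the polygonal line from $-c-i\infty$ through $-c-i$, $-\frac12$ and $-c+i$ to $-c+i\infty$.

Let

$$
R_n(k,u)=n^{u-k}\,\frac{\Gamma(n-u)}{\Gamma(n-k)},\qquad R_\infty(k,u)=1,
$$

so that $R_n(k,u)=0$ for integers $k\ge n$. For $1\le n\le\infty$ and $\alpha\ge0$ define

$$
\mathcal K^\alpha_n(r,x;s,y)=-\phi^\alpha_{r,s}(x,y)+\sum_{k\ge0}\frac{(-1)^k}{k!}\int R_n(k,u)\,\frac{P^\alpha_r(k,x)\,Q^\alpha_s(u,y)}{(k-u)\,\Gamma(-u)}\,\frac{du}{2\pi i}.\tag{3}
$$

The integral is over $\mathcal C$ if $s<m$ and over $L$ if $s=m$. Absolute convergence is shown in §3.3. For $r,s<m$ the kernel does not depend on $\alpha$.

For strong coupling we change coordinates on level $m$. Put

$$
\tau_m(x)=\alpha^2x^2,\qquad \lambda_m(x)=2\alpha\sqrt{\pi x}\,e^{-2\alpha^2x},\qquad \mu_m(x)=\alpha\sqrt{x/\pi}\,e^{2\alpha^2x},
$$

and $\tau_r(x)=x$, $\lambda_r=\mu_r=1$ for $r<m$. Define

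$$
\widehat{\mathcal K}^\alpha_n(r,x;s,y)=\lambda_r(x)\,\mu_s(y)\,\mathcal K^\alpha_n\big(r,\tau_r(x);s,\tau_s(y)\big).
$$

Since $\lambda_r\mu_r=\tau_r'$, this kernel describes the same process in the new coordinates.

**Theorem 1** (Akemann–Strahov). *Let $b=b_n>0$ and $\alpha_n=b_n/\sqrt n$. Under (1), the points $(r,ny^r_j)$ form a determinantal process with kernel $\mathcal K^{\alpha_n}_n$. If the points on level $m$ are replaced by $\frac n{b_n}\sqrt{y^m_j}$, the kernel becomes $\widehat{\mathcal K}^{\alpha_n}_n$. As $n\to\infty$, the following limits hold for all $1\le r,s\le m$, uniformly for $x,y$ in compact subsets of $(0,\infty)$.*

**(A)** *If $\alpha_n\to0$, then $\mathcal K^{\alpha_n}_n\to\mathcal K^0_\infty$.*

**(B)** *If $\alpha_n\to\alpha\in(0,\infty)$, then $\mathcal K^{\alpha_n}_n\to\mathcal K^\alpha_\infty$.*

**(C)** *If $\alpha_n\to\infty$, then, writing $\bar r=\min(r,m-1)$ and $\bar s=\min(s,m-1)$,*

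$$
\widehat{\mathcal K}^{\alpha_n}_n(r,x;s,y)+\mathbf 1_{(r,s)=(m-1,m)}\,\delta_{\alpha_n}(x,y)\ \longrightarrow\ \mathcal K^0_\infty(\bar r,x;\bar s,y).
$$

*Here $\delta_\alpha(x,y)=\frac\alpha x\sqrt{y/\pi}\;e^{-\alpha^2(x-y)^2/x}$. As $\alpha\to\infty$, it tends to $\delta(x-y)$ when tested against continuous functions of compact support.*

The kernel $\mathcal K^0_\infty$ is the multi-level Meijer $G$-kernel $K^{\rm Ginibre}_{\infty,m}$ of [AS], and $\mathcal K^\alpha_\infty$ is their kernel $K^{\rm interpol}_{\infty,m}$. Section 4 checks this, and records a sign and a contour that need correcting in their printed statement.

## 3. Proof of Theorem 1

Throughout, $x$ and $y$ lie in a fixed compact subset of $(0,\infty)$. Constants $C$ do not depend on $n,k,u,x,y$, or on $\alpha$ within the range being considered.

### 3.1. Three bounds

Both contours lie in the strip $\mathcal S=\{-c\le\operatorname{Re}u\le-\frac12\}$, where $|k-u|\ge\frac12$ for all $k\ge 0$.

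First, write

$$
R_n(k,u)=\gamma_n(u)\prod_{j=1}^k\Big(1-\frac jn\Big),\qquad \gamma_n(u)=\frac{n^u\,\Gamma(n-u)}{\Gamma(n)}.
$$

The product lies in $[0,1]$. Euler's integral gives $|\gamma_n(u)|\le\gamma_n(\operatorname{Re}u)$, and $\gamma_n\to1$ locally uniformly. Hence, on $\mathcal S$,

$$
|R_n(k,u)|\le C,\qquad R_n(k,u)\to1\ \text{ for fixed }k,u.\tag{4}
$$

Second, Stirling's formula gives $|\Gamma(\sigma+i\eta)|\sim\sqrt{2\pi}\,|\eta|^{\sigma-1/2}e^{-\pi|\eta|/2}$ as $|\eta|\to\infty$, uniformly for bounded $\sigma$. So for every $s\ge1$ we have $\Gamma_s(u)/\Gamma(-u)=O(|u|^{2\operatorname{Re}u+\nu_1+1})$ as $u\to\infty$ in $\mathcal S$. In particular,

$$
\Big|\frac{\Gamma_s(u)}{\Gamma(-u)}\Big|\le C|u|^{\nu_1}\ \text{ on }L,\qquad
\Big|\frac{\Gamma_s(u)}{\Gamma(-u)}\Big|\le C|u|^{-5}\ \text{ on }\mathcal C.\tag{5}
$$

Third, rotating the ray of integration to $\arg t=-\frac\pi3\operatorname{sgn}\operatorname{Im}u$ gives

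$$
\Big|\int_0^\infty t^{-u-2}e^{-y/t-\alpha^2t}\,dt\Big|\le e^{-\frac\pi3|\operatorname{Im}u|}\int_0^\infty t^{-\operatorname{Re}u-2}e^{-(y/t+\alpha^2t)/2}\,dt.\tag{6}
$$

The rotation is valid if $\alpha>0$ or $\operatorname{Re}u>-1$. For $u\in L$ the last integral is at most $\sqrt{2\pi/y}$, for every $\alpha\ge0$.

### 3.2. The kernel

Write $\phi g(x)=\int_0^\infty\phi(x,y)g(y)\,dy$ and $f\phi(y)=\int_0^\infty f(x)\phi(x,y)\,dx$. We use the following case of the Eynard–Mehta theorem ([EM]; see [J, §2.3]).

> Consider a probability density proportional to
> $$\det[f_k(y^1_j)]\ \prod_{r<m}\det[\phi_{r,r+1}(y^r_i,y^{r+1}_j)]\ \det[g_k(y^m_j)].$$
> Put $f^1_k=f_k$ and $f^s_k=f_k\phi_{1,s}$ for $s>1$. Put $g^m_k=g_k$ and $g^r_k=\phi_{r,m}g_k$ for $r<m$. Suppose that all integrals converge absolutely and that $\int f^1_kg^1_j=\delta_{jk}$. Then the points $(r,y^r_j)$ form a determinantal process with kernel $-\phi_{r,s}(x,y)+\sum_kg^r_k(x)f^s_k(y)$.

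For $r<s$, integers $k\ge0$ and $\operatorname{Re}u>-1$, we have

$$
\phi^b_{r,s}\,P^b_s(k,\cdot)=P^b_r(k,\cdot),\qquad Q^b_r(u,\cdot)\,\phi^b_{r,s}=Q^b_s(u,\cdot).\tag{7}
$$

It suffices to check $s=r+1$. If $s<m$, both identities are Euler's integral in the variable $y/x$. If $s=m$, the second is the definition (2), and the first is

$$
\int_0^\infty\frac{e^{-y/x-b^2x}}x\sum_{j\ge0}\frac{b^{2j}y^{j+k}}{j!\,(j+k)!}\,dy=e^{-b^2x}\sum_{j\ge0}\frac{b^{2j}x^{j+k}}{j!}=x^k.
$$

Changing basis in the first or last determinant of (1) changes only the normalising constant. In the last determinant take $g_k=P^b_m(k,\cdot)$. Then $g^r_k=P^b_r(k,\cdot)$ by (7).

For the first determinant, note that $\int_0^\infty y^u\,y^{\nu_1+k}e^{-y}\,dy$ equals $\Gamma_1(u)$ times a polynomial in $u$ of degree exactly $k$. The span of the functions $y^{\nu_1+k}e^{-y}$, $0\le k<n$, therefore has a basis $f_0,\dots,f_{n-1}$ such that

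$$
\int_0^\infty y^uf_k(y)\,dy=\Gamma_1(u)\,\ell_k(u),
$$

where the $\ell_k$ are the Lagrange polynomials

$$
\ell_k(u)=\prod_{\substack{0\le j<n\\ j\ne k}}\frac{j-u}{j-k}=\frac{(-1)^k}{k!\,\Gamma(n-k)}\cdot\frac{\Gamma(n-u)}{(k-u)\,\Gamma(-u)}.
$$

Setting $u=j$ gives $\int f^1_kg^1_j=\ell_k(j)=\delta_{jk}$, as required.

Mellin inversion gives $f_k(y)=\int_L\ell_k(u)Q_1(u,y)\frac{du}{2\pi i}$. By (7), the same formula with $Q^b_s$ in place of $Q_1$ gives $f^s_k$. Fubini's theorem applies here because $\phi^b_{1,s}\ge0$ and $\Gamma_1$ decays exponentially on $L$. The kernel of (1) is therefore

$$
-\phi^b_{r,s}(x,y)+\sum_{k=0}^{n-1}P^b_r(k,x)\int_L\ell_k(u)\,Q^b_s(u,y)\,\frac{du}{2\pi i}.\tag{8}
$$

The integrand has only real poles and decays exponentially in $\mathcal S$. So for every $s$ we may replace $L$ by $\mathcal C$.

With $\alpha=b/\sqrt n$, the definitions give

$$
P^b_r\big(k,\tfrac xn\big)=n^{-k}P^\alpha_r(k,x),\qquad
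Q^b_s\big(u,\tfrac yn\big)=n^{u+1}Q^\alpha_s(u,y),\qquad
\phi^b_{r,s}\big(\tfrac xn,\tfrac yn\big)=n\,\phi^\alpha_{r,s}(x,y).
$$

Evaluating (8) at $(x/n,y/n)$ and dividing by $n$ now gives exactly (3). This proves the assertions about finite $n$.

We also record that

$$
\phi^\alpha_{r,s}(x,y)=\int_LP_r(u,x)\,Q^\alpha_s(u,y)\,\frac{du}{2\pi i}\qquad(r<s,\ \alpha\ge0).\tag{9}
$$

For $s=r+1$ this is Mellin inversion of the second identity in (7), and that identity extends it to larger $s$. The integrand decays exponentially, by Stirling's formula and (6).

### 3.3. Weak and intermediate coupling

Let $\alpha$ range over a bounded interval $[0,A]$. By (2), the functions $P^\alpha_r(k,x)$ and $Q^\alpha_s(u,y)$ are continuous in $(\alpha,x,y)$, including at $\alpha=0$, for $u$ on the contour specified in (3).

The series in (2) is at most $x^ke^{\alpha^2x}$, and $\Gamma\ge\frac12$ on $[1,\infty)$. Hence $0\le P^\alpha_r(k,x)\le C^{k+1}$.

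We also have $|Q^\alpha_s(u,y)/\Gamma(-u)|\le C|u|^{-5}$. For $s<m$ this holds on $\mathcal C$ by (5). For $s=m$ it holds on $L$ by (5) and (6).

Together with (4), these bounds show that the $(k,u)$ term in (3) has modulus at most

$$
\frac{C^{k+1}}{k!}\,|u|^{-5}.\tag{10}
$$

This is summable in $k$ and integrable in $u$.

Now let $(\alpha_n,x_n,y_n)\to(\alpha,x,y)$. By (4) and dominated convergence, the sum in (3) tends to its value at $n=\infty$. The term $\phi^\alpha_{r,s}(x,y)$ is continuous in $(\alpha,x,y)$ by (9) and (6). Since $x_n$ and $y_n$ were allowed to vary, the convergence is locally uniform. This proves (A) and (B).

### 3.4. Strong coupling

Let $\alpha\ge1$, and put

$$
\tilde I_k(z)=\sqrt{2\pi z}\,e^{-z}I_k(z),\qquad \tilde K_v(z)=\sqrt{2z/\pi}\,e^{z}K_v(z).
$$

Substitution in (2) gives the exact identities

$$
\begin{aligned}
\lambda_m(x)\,P^\alpha_m(k,\alpha^2x^2)&=P_{m-1}(k,x)\,\tilde I_k(2\alpha^2x),\\
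\mu_m(y)\,Q^\alpha_m(u,\alpha^2y^2)&=Q_{m-1}(u,y)\,\tilde K_{u+1}(2\alpha^2y).
\end{aligned}\tag{11}
$$

For each fixed order, $\tilde I_k(z)$ and $\tilde K_v(z)$ tend to $1$ as $z\to\infty$ [DLMF, §10.40(i)]. For integers $k$ and complex $v$ we have [DLMF, §10.32(i)]

$$
I_k(z)=\frac1\pi\int_0^\pi e^{z\cos\theta}\cos k\theta\,d\theta,\qquad K_v(z)=\int_0^\infty e^{-z\cosh\theta}\cosh v\theta\,d\theta.
$$

Thus $|I_k|\le I_0$, and $|K_{u+1}|\le K_c$ for $u\in\mathcal S$. So the two Bessel factors in (11) are bounded, uniformly in $k\ge0$, $u\in\mathcal S$ and $\alpha\ge1$, and they tend to $1$ as $\alpha\to\infty$.

Use the contour $\mathcal C$ for every $s$, as allowed after (8). By (11), the sum in $\widehat{\mathcal K}^\alpha_n(r,x;s,y)$ is the sum in (3) for levels $\bar r,\bar s$, with at most two such Bessel factors inserted. The majorant (10) therefore still applies. By dominated convergence, as in §3.3, this sum tends locally uniformly to the sum in $\mathcal K^0_\infty(\bar r,x;\bar s,y)$.

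It remains to treat the term $\phi^\alpha_{r,s}$, which depends on $\alpha$ only when $r<s=m$. If $r\le m-2$, then (9) and (11) give

$$
\mu_m(y)\,\phi^\alpha_{r,m}(x,\alpha^2y^2)=\int_LP_r(u,x)\,Q_{m-1}(u,y)\,\tilde K_{u+1}(2\alpha^2y)\,\frac{du}{2\pi i}\ \longrightarrow\ \phi_{r,m-1}(x,y).
$$

The convergence is dominated, and locally uniform, because $\Gamma_{m-1}/\Gamma_r$ decays exponentially on $L$.

If $r=m-1$, direct substitution gives

$$
\mu_m(y)\,\phi^\alpha_{m-1,m}(x,\alpha^2y^2)=\delta_\alpha(x,y).
$$

This is $\sqrt{y/x}$ times the normal density in $y$ with mean $x$ and variance $x/(2\alpha^2)$, so it tends to $\delta(x-y)$. This proves (C). ∎

## 4. Comparison with the formulas of [AS]

In our notation, the kernels in [AS, Theorem 2.8, (3.1), (3.4)] all have the form

$$
-\phi_{r,s}(x,y)+\int_L\frac{du}{2\pi i}\oint\frac{dt}{2\pi i}\ \frac{\omega(u)}{\omega(t)}\,\frac{P_r(t,x)\,Q_s(u,y)}{u-t},
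$$

with coupling parameter $b$, $0$ and $\alpha$ respectively. The $t$-contour lies to the right of $L$ and surrounds the zeros of $\omega$ counterclockwise. Their Meijer $G$-function expression for $\phi_{r,s}$ is (9).

**Finite $n$.** Here $\omega(u)=\Gamma(u+1)/\Gamma(u-n+1)=u(u-1)\cdots(u-n+1)$. Since $\omega(u)/(\omega'(k)(u-k))=\ell_k(u)$, taking residues in $t$ gives (8). So our kernel is the same function as theirs. Substituting $\alpha=b/\sqrt n$ shows that $\widehat{\mathcal K}^\alpha_n$ is exactly the expression whose limit is taken in [AS, (3.6)–(3.8)].

**The limit kernels.** Here $\omega(u)=\Gamma(u+1)\sin\pi u=-\pi/\Gamma(-u)$. The residue of $\Gamma(-t)$ at $t=k$ is $-(-1)^k/k!$, so taking residues gives (3) with $n=\infty$. To justify this, take the loop within a horizontal strip and close it at large half-integers. There $\Gamma(-t)$ decays factorially, while $P_r(t,x)$ grows at most exponentially.

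For $2\le s<m$, and for $s=m$ with $\alpha>0$, the $u$-integrand decays exponentially in $\mathcal S$, by Stirling's formula and (6). In these cases $L$ and $\mathcal C$ give the same value also when $n=\infty$.

Two details of the printed statement need correcting.

- **The contour for $s=1$.** The limiting integrand has size $|u|^{\nu_1-1}$ on $L$, so it is not absolutely integrable there. The line should be understood as bent to the left, as $\mathcal C$ is. The same integral is the strong coupling limit when $m=s=2$.
- **The sign of the contact term.** In [AS, (3.6)] it is printed as $+\delta(x-y)$, and it should be $-\delta(x-y)$. The kernel contains $-\phi_{m-1,m}$, and the rescaled $\phi_{m-1,m}$ tends to $+\delta(x-y)$, as is also computed in [AS, §10].

## 5. Two by-products

**Proposition 2** (uniform rate). *Fix $A>0$ and a compact set $E\subset(0,\infty)$. There is a constant $C$ such that, for all $n,r,s$ and all $x,y\in E$,*

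$$
|\mathcal K^\alpha_n-\mathcal K^\alpha_\infty|\le\frac Cn\quad(0\le\alpha\le A),\qquad
|\widehat{\mathcal K}^\alpha_n-\widehat{\mathcal K}^\alpha_\infty|\le\frac Cn\quad(\alpha\ge1).
$$

*Proof.* For $u\in\mathcal S$, Taylor's formula and the boundedness of $\gamma_n$ give

$$
|\gamma_{n+1}(u)-\gamma_n(u)|=\Big|\gamma_n(u)\big(1+\tfrac1n\big)^u\Big|\cdot\Big|1-\tfrac un-\big(1+\tfrac1n\big)^{-u}\Big|\le\frac{C|u|^2}{n^2}.
$$

Summing from $n$ to infinity gives $|\gamma_n(u)-1|\le C|u|^2/n$. Also $0\le1-\prod_{j=1}^k(1-j/n)\le k^2/n$. Hence

$$
|R_n(k,u)-1|\le C\,(k^2+|u|^2)/n.
$$

The $\phi$ terms cancel in both differences of kernels. The majorant (10) remains summable and integrable after multiplication by $k^2+|u|^2$, and the bounds follow. ∎

Sections 3.3 and 3.4 also apply with $n=\infty$ throughout. They then give the limit of $\mathcal K^\alpha_\infty$ as $\alpha\to0$ and of $\widehat{\mathcal K}^\alpha_\infty$ as $\alpha\to\infty$, which is the interpolation property of [AS, §4].

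In [AS], convergence of processes means convergence of kernels. It also holds in the usual probabilistic sense.

**Proposition 3** (convergence in law). *In all three regimes the rescaled point processes converge in law, for the vague topology. In regime (C), the first $m-1$ levels of the limit are determinantal with kernel $\mathcal K^0_\infty$, and level $m$ equals level $m-1$ almost surely.*

*Proof.* Locally uniform convergence of kernels implies convergence in law. Indeed, locally bounded intensities give tightness, and Hadamard's inequality dominates the Fredholm series for the Laplace functionals. This covers (A), (B) and the first $m-1$ levels in (C).

In regime (C), fix a real $f\in C_c(0,\infty)$ and let $N_r$ be the sum of $f$ over the rescaled points on level $r$. Writing $\widehat{\mathcal K}=\widehat{\mathcal K}^{\alpha_n}_n$, we have

$$
\begin{aligned}
\mathbb E\,N_rN_s={}&\mathbf 1_{r=s}\int f(x)^2\,\widehat{\mathcal K}(r,x;r,x)\,dx\\
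&+\iint f(x)f(y)\Big[\widehat{\mathcal K}(r,x;r,x)\,\widehat{\mathcal K}(s,y;s,y)-\widehat{\mathcal K}(r,x;s,y)\,\widehat{\mathcal K}(s,y;r,x)\Big]dx\,dy.
\end{aligned}
$$

By Theorem 1(C), this has the same limit for all $r,s\in\{m-1,m\}$. When $r\ne s$, the term $-\delta_{\alpha_n}$ in the kernel supplies exactly the missing single integral. Hence $\mathbb E(N_m-N_{m-1})^2\to0$ for every such $f$, which proves the claim. ∎

## Appendix. The density (1) from the matrices

This derivation is not needed for Theorem 1. Let $\mathbb P_b$ be the law of $(G_1,\dots,G_m)$, and let $\Delta$ be the Vandermonde determinant.

Under $\mathbb P_0$, the vector $y^1$ has the Laguerre density, proportional to $\Delta(y^1)\det[(y^1_j)^{\nu_1+k}e^{-y^1_j}]$. By [KS, Lemma 2.2], the conditional density of $y^{r+1}$ given $G_1,\dots,G_r$ is a fixed constant times

$$
\frac{\Delta(y^{r+1})}{\Delta(y^r)}\det\big[\phi^0_{r,r+1}(y^r_i,y^{r+1}_j)\big].
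$$

The product of these densities is (1) with $\phi^0$ in place of $\phi^b$ and with $\Delta(y^m)$ as the last determinant. Next,

$$
\frac{d\mathbb P_b}{d\mathbb P_0}=\exp\Big(b\operatorname{Tr}(Y_m+Y_m^*)-b^2\sum_jy^{m-1}_j\Big).
$$

The map $G_m\mapsto UG_m$, for $U\in U(n)$, preserves $\mathbb P_0$ and all the singular values. So we may average this derivative over $U$. As in [AS], we use the classical integral [BRT]

$$
\int_{U(n)}e^{b\operatorname{Tr}(UY_m+Y_m^*U^*)}\,dU=c_{n,b}\,\frac{\det\big[(y^m_j)^{k/2}I_k(2b\sqrt{y^m_j})\big]}{\Delta(y^m)}.
$$

Multiplying the density under $\mathbb P_0$ by the averaged derivative gives (1).
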